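\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mb}{\overline{M}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Sturm global attractors on the circle:\\ Thom-Smale complexes and topological classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the global attractors of the scalar parabolic PDE
$$u_t=u_{xx}+f(x,u,u_x)$$
on the circle, in all attractor dimensions, for Morse-Smale flows without periodic orbits. This covers generic reaction-diffusion equations, $f=f(x,u)$. No spatial symmetry is assumed.

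\medskip\noindent
The geometric result concerns the heteroclinic orbits between any two equilibria. Compactified by broken orbits, they form a finite disjoint union of closed balls. The proof rests on a global splicing of heteroclinic orbits, which is defined by zero numbers alone. The balls are the morphisms of a finite category, and the attractor is orbit-equivalent to an explicit flow on the nerve of that category. This describes the Thom-Smale complex, which need not be regular on the circle.

\medskip\noindent
The combinatorial result is a complete invariant of orbit equivalence. It consists of the heteroclinic orbits between equilibria of adjacent Morse index, together with a pairing of the paths of length two. The pairing cannot be omitted. We show this by designing an attractor for every connected plane graph.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

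We consider scalar parabolic equations
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x)
\end{equation}
under periodic boundary conditions, $x\in S^1=\R/2\pi\mathbb{Z}$. The nonlinearity is smooth and dissipative, in the sense that
\begin{equation}\label{diss}
uf(x,u,0)<0\ \text{ for large }|u|,\qquad |f(x,u,p)|\le C(|u|)(1+|p|^\gamma),
\end{equation}
with $C$ continuous and $\gamma<2$. Then \eqref{pde} generates a semiflow $\varphi_t$ on $X=C^1(S^1)$, with norm $\|\cdot\|$. Its compact \emph{global attractor} $\A=\A_f$ consists of the bounded entire solutions. By backward uniqueness, $\varphi_t$ is a flow on $\A$. We identify each point $u\in\A$ with the solution $u(t)=\varphi_tu$. Two attractors are \emph{orbit-equivalent} if a homeomorphism maps orbits to orbits and preserves the direction of time.

The \emph{Morse index} $i(v)$ of a hyperbolic equilibrium $v$ is the dimension of its unstable manifold $W^u(v)$. We write $v\leadsto w$ if a \emph{heteroclinic orbit} runs from $v$ to another equilibrium $w$. If all nonstationary orbits in $\A$ are heteroclinic, the decomposition
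\begin{equation}\label{ts}
\A=\bigcup_v W^u(v)
\end{equation}
is called the \emph{Thom-Smale complex}. The name of \emph{Sturm} refers to the \emph{zero number} $z$, the number of sign changes of a spatial profile. Along differences of solutions, $z$ does not increase with time \cite{An88}.

On an interval, with Neumann conditions, this has led to a detailed theory. Fusco and Rocha \cite{FuRo91} encoded the equilibria by a permutation. Fiedler and Rocha showed that the permutation determines the heteroclinic orbits \cite{FiRo96} and the orbit equivalence class of the attractor \cite{FiRo00}. Their Schoenflies theorem \cite{FiRo15} makes \eqref{ts} a regular cell complex. See also \cite{Wo02} for the geometry of heteroclinic cascades. In the trilogy \cite{FiRo1,FiRo2,FiRo3} they characterize the complexes which are closed 3-balls. Part~2 shows, in addition, that a signed version of such a complex determines the permutation, and hence the flow. That statement was extended to all dimensions in \cite{FiRo20}.

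On the circle there is no such permutation. For $x$-independent $f$, rotation symmetry allows a reduction of the connection problem to the Neumann case \cite{AnFi88,FRW04}. The recent survey \cite{RFL25} describes the resulting classification of connection graphs. For $x$-dependent $f$ we have the Poincar\'e-Bendixson theorem of Fiedler and Mallet-Paret \cite{FiMP89}, the transversality results of Czaja and Rocha \cite{CzRo08}, and the generic Morse-Smale property of Joly and Raugel \cite{JoRa10}. Generic attractors are therefore structurally stable. On the other hand, Sandstede and Fiedler \cite{SaFi92} embedded arbitrary planar flows into \eqref{pde}. We are not aware of any description of the complex \eqref{ts} for $x$-dependent $f$, or of any criterion for orbit equivalence beyond small perturbations. We provide both, for the following class.

\begin{defi}\label{def:ms}
We call $f$ \emph{gradient-like Morse-Smale} if all equilibria are hyperbolic, and every nonstationary orbit in $\A_f$ is heteroclinic between equilibria of different Morse indices.
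\end{defi}

By \cite{JoRa10}, unstable and stable manifolds of hyperbolic equilibria with different Morse indices intersect transversely. Hence definition~\ref{def:ms} describes the Morse-Smale flows \eqref{pde} without periodic orbits, and $v\leadsto w$ implies $i(v)>i(w)$. For reaction-diffusion equations, $f=f(x,u)$, the property is generic; see \cite{BrPo97} and the introduction of \cite{JoRa10}. \emph{We assume it throughout.}

For $v\leadsto w$ let
\begin{equation}\label{HM}
H(v,w):=W^u(v)\cap W^s(w),\qquad M(v,w):=H(v,w)/\R
\end{equation}
denote the heteroclinic set and its orbit space. By transversality, $M(v,w)$ is a $C^1$ manifold of dimension
\begin{equation}\label{dim}
m=i(v)-i(w)-1 .
\end{equation}
A \emph{broken orbit} from $v$ to $w$ is a chain of $r\ge1$ heteroclinic orbits $v=y_0\leadsto y_1\leadsto\dots\leadsto y_r=w$. It is \emph{properly broken} if $r\geq2$. Let $\Mb(v,w)$ denote the space of broken orbits, with the Hausdorff metric on their closures in $\A$. Our first main result is geometric.

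\begin{thm}\label{thm:balls}
Let $v\leadsto w$. Then $\Mb(v,w)$ is a finite disjoint union of closed topological $m$-balls. Their boundary spheres consist precisely of the properly broken orbits. For $m=0$ there are at most two orbits.
\end{thm}

This is far from true for general Morse-Smale flows. It allows us to pass to finite data.

\begin{defi}\label{def:cat}
\begin{itemize}
\item[(i)] The \emph{heteroclinic category} $\K_f$ has the equilibria as objects. Its nonidentity morphisms $\kappa\colon v\to w$ are the connected components of $\Mb(v,w)$. Concatenation of broken orbits defines the product $\kappa_1\kappa_2$ of $\kappa_1\colon v\to y$ and $\kappa_2\colon y\to w$.
\item[(ii)] The \emph{connection graph} has the equilibria as vertices, and one arrow for each heteroclinic orbit between adjacent Morse indices. Each directed path of length two is an end point of an arc in some $\Mb(v,w)$. We call the other end point its \emph{partner}. The graph with this pairing is the \emph{paired connection graph} $\mathcal{G}_f$.
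\end{itemize}
\end{defi}

The \emph{nerve} $|\K_f|$ has one $r$-simplex for each chain
\begin{equation}\label{chain}
v_0\to v_1\to\dots\to v_r
\end{equation}
of nonidentity morphisms. The face opposite to $v_j$ is obtained by omitting $v_j$, and by multiplying the two adjacent morphisms if $0<j<r$. In barycentric coordinates $\theta_0,\dots,\theta_r$ we define the \emph{model flow}
\begin{equation}\label{model}
\theta_j(t)=\theta_j\,e^{-i(v_j)t}\Big/\sum_l\theta_l\,e^{-i(v_l)t}.
\end{equation}

\begin{thm}\label{thm:nf}
There exists an orbit equivalence $\Phi\colon|\K_f|\to\A_f$ from the model flow to the PDE flow, with $\Phi(v)=v$ for all equilibria $v$.
\end{thm}

Our classification theorem follows from this normal form.

\begin{thm}\label{thm:class}
For gradient-like Morse-Smale $f$ and $g$, the following are equivalent.
\begin{itemize}
\item[(i)] The global attractors $\A_f$ and $\A_g$ are orbit-equivalent.
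\item[(ii)] The heteroclinic categories $\K_f$ and $\K_g$ are isomorphic.
\item[(iii)] The paired connection graphs $\mathcal{G}_f$ and $\mathcal{G}_g$ are isomorphic.
\end{itemize}
\end{thm}

Thus the isolated heteroclinic orbits and the one-parameter families determine the flow, however large the dimension of $\A_f$ may be. On surfaces, invariants of this kind are due to Peixoto \cite{Pe73}; see also \cite{OsSh98}. The normal form also provides the periodic counterpart of the Schoenflies theorem in \cite{FiRo15}.

\begin{cor}\label{cor:cw}
The Thom-Smale complex \eqref{ts} is a finite CW-complex. Each cell $W^u(v)$ has a characteristic map which is defined on the cone over a sphere made of simplices, and which is linear on each simplex in the coordinates of theorem~\ref{thm:nf}. This map is a homeomorphism onto the closure of $W^u(v)$ if, and only if, $H(v,w)$ is connected for all $w$ with $v\leadsto w$.
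\end{cor}

Nonregular complexes do occur, and the pairing is indispensable. Let $\Gamma$ be a finite connected graph embedded in the plane, with loops and multiple edges allowed. Let $\mathcal{D}_\Gamma$ denote the complex of its vertices, edges, and bounded faces.

\begin{thm}\label{thm:design}
For each $\Gamma$ there exists a gradient-like Morse-Smale $f=f(x,u)$ whose Thom-Smale complex is the suspension of $\mathcal{D}_\Gamma$. Among these examples there are three attractors which are pairwise not orbit-equivalent, although their connection graphs are isomorphic, multiple arrows included.
\end{thm}

For a single loop $\Gamma$ we obtain a 3-ball attractor with five equilibria, of Morse indices $0,0,1,2,3$. The boundary of its 2-cell runs twice along its only edge. The regular 3-cell templates of \cite{FiRo2} exclude this on the interval.

Two questions remain open. We do not classify Morse-Smale flows with periodic orbits. We also do not characterize the paired graphs which occur, beyond the family in theorem~\ref{thm:design}.

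In section~\ref{sec2} we relate zero numbers to decay rates. Section~\ref{sec3} contains the central step. Any two orbits in $H(v,w)$ can be spliced to a third, which follows the first in the high modes and the second in the low modes. This contracts $M(v,w)$ to a core which embeds into the plane, after restoring time. Section~\ref{sec4} proves theorem~\ref{thm:balls}. The normal form and the classification follow in section~\ref{sec5}, and theorem~\ref{thm:design} in section~\ref{sec6}. The appendix supplies the gluing of broken orbits.

Several ingredients have a history. Splicing is a global version of the local product structure of hyperbolic dynamics. Zero numbers on fast invariant manifolds go back to \cite{BrFi86}, and Le Calvez \cite{LC13} has used the analogous dominated structure of cyclic tridiagonal systems to construct invariant disks. Categories of broken orbits and their nerves are due to Cohen, Jones, and Segal \cite{CJS95}. The cubes in section~\ref{sec5} are those of \cite{BoVo73,BiSt92}. McCord and Mischaikow \cite{McMi96} obtained semiconjugacies from attractors onto explicit model flows.

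\section{Zero numbers and decay rates}\label{sec2}

This section collects the linear theory. Its outcome is proposition~\ref{prop:rel}: bounds on zero numbers define equivalence relations on unstable and stable manifolds. We conclude with a Lyapunov function on $\A$.

By the maximum principle and interior gradient estimates \cite{LSU68}, bounded entire solutions obey a $C^1$ bound which only depends on the constants in \eqref{diss}. A convex interpolation between $f$ and $-u$, far outside that bound, preserves \eqref{diss} and does not change $\A$. We may therefore assume that
\begin{equation}\label{cut}
f(x,u,p)+u\quad\text{has compact support.}
\end{equation}

Differences of solutions, and solutions of linearized equations, satisfy
\begin{equation}\label{lin}
d_t=d_{xx}+a_1(t,x)d_x+a_0(t,x)d .
\end{equation}
We call the coefficients \emph{tame} if all their derivatives are bounded on $\R\times S^1$. For solutions in $\A$ they are uniformly tame, by parabolic smoothing.

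We recall the result of \cite{An88}. Let $d\not\equiv0$ solve \eqref{lin} with smooth coefficients. Then $d(t)\ne0$ for all $t$, and $z(d(t))$ is nonincreasing and finite after the initial time. It drops strictly across any time at which $d(t)$ has a multiple zero. Such times are therefore isolated. At all other times, $z(d(t))$ is stable under $C^1$-small perturbations. Consequently, upper and lower bounds for $z$ pass to nontrivial limit solutions, if they hold on time intervals which exhaust $\R$.

Let $L_y$ denote the linearization at an equilibrium $y$. By \cite{AnFi88}, its eigenvalues satisfy
\begin{equation}\label{spec}
\lambda_0>\Re\lambda_1\ge\Re\lambda_2>\Re\lambda_3\ge\Re\lambda_4>\dots\,.
\end{equation}
Let $F_0(y)$ be the eigenspace of $\lambda_0$, and $F_l(y)$ the real generalized eigenspace of $\lambda_{2l-1},\lambda_{2l}$. Each nonzero element of $F_l(y)$ has exactly $2l$ zeros, all simple. We call the closed interval spanned by the real parts of the eigenvalues on $F_l(y)$ the \emph{band} $l$. Let $\mu_j(y)$ be any number strictly between the bands $j$ and $j+1$.

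Finally, let $\T_j$ denote the trigonometric polynomials of degree at most $j$, and $P_j$ the Fourier projection onto $\T_j$. Nonzero elements of $\T_j$ have $z\le2j$. Nonzero functions in $\ker P_j$ have $z>2j$, by the Sturm-Hurwitz theorem.

\begin{lem}\label{lem:har}
Any bounded entire solution $d$ of \eqref{lin} with tame coefficients satisfies
\begin{equation}\label{har}
\|d(t+s)\|_{C^2}\le Ce^{C|s|}\|d(t)\|\qquad\text{for all } t,s\in\R .
\end{equation}
The constant only depends on the bounds for the coefficients.
\end{lem}

\begin{proof}
We use the cone condition of inertial manifold theory. Let $\bar a(t)$ be the mean of $a_1(t,\cdot)$, and put $e:=d\,\exp\big(\frac12\int_0^x(a_1-\bar a)\big)$. Then $e_t=e_{xx}+\bar ae_x+ce$, with $|c|\le c_0$. Fix $n$ with $2n+1\ge2c_0$. Let $p$ and $q$ be the squared $L^2$-norms of $P_ne$ and $e-P_ne$. The term $\bar ae_x$ contributes neither to $\dot p$ nor to $\dot q$. Hence
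\[
\tfrac12(\dot q-\dot p)\le-(n+1)^2q+n^2p+c_0(p+q)\le-\tfrac12\big(n^2+(n+1)^2\big)(q-p).
\]
Since $q-p$ is bounded on $\R$, this implies $q\le p$. Therefore $|\dot p|\le Cp$. Gronwall's inequality and parabolic smoothing prove \eqref{har}.
\end{proof}

\begin{lem}\label{lem:rate}
Consider nonzero bounded entire solutions of \eqref{lin} with uniformly tame coefficients, and an equilibrium $y$.
\begin{itemize}
\item[(i)] Suppose the coefficients of $d_n$ converge to those of $L_y$, locally uniformly. Suppose $z(d_n(t))=2l$ for each $t$ and all large $n$. Then the sequence $d_n(0)/\|d_n(0)\|$ is precompact, with all limit points in $F_l(y)$.
\item[(ii)] Suppose the coefficients of $d$ converge to those of $L_y$ at one of the ends $t\to\pm\infty$. Then $z(d(t))$ is eventually a constant $2l$ at that end, and all limit points of $t^{-1}\log\|d(t)\|$ lie in the band $l$.
\end{itemize}
\end{lem}

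\begin{proof}
By lemma~\ref{lem:har}, a subsequence of $d_n/\|d_n(0)\|$ converges to a nonzero entire solution of $\psi_t=L_y\psi$, with $\|\psi(t)\|\le Ce^{C|t|}$ and $z(\psi(t))\equiv2l$. On the spectral complement of a sufficiently large sum of spaces $F_j(y)$, the semigroup decays faster than $e^{-Ct}$. The bound for $t\to-\infty$ therefore confines $\psi$ to such a finite sum. The nonzero component with largest $j$ dominates for $t\to-\infty$, and that with smallest $j$ for $t\to+\infty$. Both have $j=l$. This proves (i).

In (ii), normalized translates of $d$ accumulate at nonzero solutions of $\psi_t=L_y\psi$. These have finitely many simple zeros, at suitable times. Hence the monotone function $z(d(t))$ has a finite limit $2l$, and (i) applies to the translates. Let $[\lambda^-,\lambda^+]$ be the band $l$, and let $\varepsilon>0$. For large fixed $\tau$, the growth factor of $e^{\tau L_y}$ on any nonzero vector of $F_l(y)$ lies strictly between $e^{(\lambda^--\varepsilon)\tau}$ and $e^{(\lambda^++\varepsilon)\tau}$. By (i), so does $\|d(t+\tau)\|/\|d(t)\|$ for large $|t|$. Iteration and \eqref{har} prove (ii).
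\end{proof}

For $u,u'\in\A$ and $j\ge0$ we define
\begin{equation}\label{rel}
\begin{aligned}
u\sim_j^-u'\quad&:\Longleftrightarrow\quad u=u',\ \text{ or }\ z(u(t)-u'(t))\le2j\ \text{ for all }t;\\
u\sim_j^+u'\quad&:\Longleftrightarrow\quad u=u',\ \text{ or }\ z(u(t)-u'(t))>2j\ \text{ for all }t.
\end{aligned}
\end{equation}
Both relations are closed and flow invariant. They hold simultaneously only if $u=u'$.

\begin{prop}\label{prop:rel}
For $u,u'\in W^u(v)$, we have $u\sim_j^-u'$ if, and only if, $\|u(t)-u'(t)\|=O(e^{\mu_j(v)t})$ for $t\to-\infty$. For $u,u'\in W^s(w)\cap\A$, we have $u\sim_j^+u'$ if, and only if, $\|u(t)-u'(t)\|=O(e^{\mu_j(w)t})$ for $t\to+\infty$. In particular, these are equivalence relations on $W^u(v)$ and $W^s(w)\cap\A$, respectively.
\end{prop}

\begin{proof}
By monotonicity of $z$, the relation $\sim_j^-$ is decided at $t=-\infty$, and $\sim_j^+$ at $t=+\infty$. Apply lemma~\ref{lem:rate}(ii). Transitivity follows from the triangle inequality.
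\end{proof}

The finitely many equilibria, graded by their Morse indices, form a Morse decomposition of $\A$. For each $n\ge0$, Conley \cite{Co78} provides a continuous function $E_n\colon\A\to[0,1]$ with the following properties. It vanishes on the unstable manifolds of index at most $n$, equals $1$ on the stable manifolds of larger index, and decreases strictly along all other orbits. The finite sum $E=\sum E_n$ decreases strictly along all heteroclinic orbits, and
\begin{equation}\label{E}
E(v)=i(v).
\end{equation}
We parametrize broken orbits from $v$ to $w$ by $E$, as curves $\gamma\colon[i(w),i(v)]\to\A$. These curves are equicontinuous. Indeed, a piece of large diameter spends a definite time away from the equilibria, where $E$ drops by a definite amount. Uniform limits are again broken orbits. Hence $\Mb(v,w)$ is compact, and its topology is that of uniform convergence.

Equicontinuity has two more consequences. Points of $H(v,w)$ near $v$ or $w$ lie in the local unstable or stable manifold, respectively. Also, the convergence to $v$ and $w$ is uniform on compact subsets of $H(v,w)$. Finally, any intermediate level set of $E$ provides a splitting $H(v,w)\cong M(v,w)\times\R$.

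\section{Splicing of heteroclinic orbits}\label{sec3}

In this section we fix $v\leadsto w$ and abbreviate $H=H(v,w)$, $M=M(v,w)$. The difference of two equilibria has only simple zeros. Let
\begin{equation}\label{k}
z(v-w)=2k .
\end{equation}
Our goal is the following open version of theorem~\ref{thm:balls}.

\begin{thm}\label{thm:open}
Each connected component of $M$ is homeomorphic to $\R^m$. If $k=0$, then $i(w)=0$ and $M$ is connected. If $m=0$, then $M$ consists of at most two points.
\end{thm}

Lemmas~\ref{lem:ex} and \ref{lem:splice} construct the splicing operation. Lemma~\ref{lem:core} describes the core of $M$. We then contract $M$ to its core, by splicing each orbit with its own time shifts.

\begin{lem}\label{lem:ex}
For any $u,u'\in\A$ and $j\ge0$ there exists $\tilde u\in\A$ such that
\begin{equation}\label{splice}
\tilde u\sim_j^-u\qquad\text{and}\qquad\tilde u\sim_j^+u' .
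\end{equation}
\end{lem}

\begin{proof}
Let $A:=\partial_x^2-1$ and $T>1$. For $a\in\T_j$, let $u_a$ solve \eqref{pde} with $u_a(-T)=u(-T)+a$. By \eqref{cut} and variation of constants,
\begin{equation}\label{voc}
\|u_a(t)-e^{(t+T)A}a\|\le C\qquad\text{for }t\ge-T,
\end{equation}
with $C$ independent of $a$ and $T$. The map $a\mapsto P_ju_a(T)$ on $\T_j$ is therefore a bounded continuous perturbation of a linear isomorphism. By Brouwer's theorem it is onto. Choose $a$ such that $P_ju_a(T)=P_ju'(T)$. Monotonicity of $z$, forward from $-T$ and backward from $T$, shows that $u_a$ satisfies both conditions of \eqref{splice} on $[-T,T]$.

We claim that $u_a$ is bounded on $[-T,T-1]$, uniformly in $T$. Suppose not. By \eqref{voc}, suitably translated and normalized solutions then converge to $e^{sA}\psi$ for $0\le s\le1$, with $0\ne\psi\in\T_j$. For some $s$ this function has only simple zeros, at most $2j$ in number. At the corresponding times, the large function $u_a-u'$ would have $z\le2j$. This is a contradiction.

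Any locally uniform limit of $u_a$, for $T\to\infty$, is a bounded entire solution with \eqref{splice}.
\end{proof}

\begin{lem}\label{lem:splice}
Consider any of the three cases
\[
\text{(a) } u,u'\in H;\qquad
\text{(b) } u=v,\ u'\in H,\ j=k;\qquad
\text{(c) } u\in H,\ u'=w,\ j=k-1\ge0 .
\]
Then \eqref{splice} has a unique solution $\tilde u=:[u,u']_j$ in $\A$, and $[u,u']_j\in H$. For fixed $j$, this \emph{splice} commutes with the flow and is jointly continuous on the set of all admissible pairs $(u,u')$.
\end{lem}

\begin{proof}
Let $\tilde u$ satisfy \eqref{splice}, with limit equilibria $y_\pm$ for $t\to\pm\infty$. The relations \eqref{splice} pass to both limits. In case (a) we obtain $y_-\sim_j^-v$ and $y_-\sim_j^+v$, so that $y_-=v$. Likewise $y_+=w$.

In case (b) the same argument gives $y_-=v$, and in case (c) it gives $y_+=w$. In either case, the remaining limit $y$ satisfies
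\begin{equation}\label{y}
y\sim_j^-v\qquad\text{and}\qquad y\sim_j^+w .
\end{equation}
Suppose $y\ne v,w$. Then $z(v-y)\le2j<z(w-y)$. This is impossible, because the zero number relative to $y$ cannot increase along an orbit from $v$ to $w$. In case (b), the alternative $y=v$ would give $z(v-w)>2k$. In case (c), the alternative $y=w$ would give $z(v-w)\le2k-2$. Both contradict \eqref{k}. Hence $\tilde u\in H$ in all cases.

By proposition~\ref{prop:rel}, any two solutions of \eqref{splice} are now related by both $\sim_j^-$ and $\sim_j^+$. They therefore coincide. Uniqueness implies equivariance. It also implies continuity, because $\A$ is compact and the relations are closed.
\end{proof}

We define the \emph{core} $H_0$ of $H$, and its orbit space, by
\begin{equation}\label{core}
H_0:=\{u\in H\mid u\sim_k^-v,\ u\sim_{k-1}^+w\},\qquad M_0:=H_0/\R .
\end{equation}
For $k=0$ the second condition is omitted. Put
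\begin{equation}\label{R}
Ru:=[v,u]_k,\qquad R'u:=[u,w]_{k-1},
\end{equation}
with $R':=\mathrm{id}$ for $k=0$. By proposition~\ref{prop:rel}, the map $R'R$ is an equivariant retraction of $H$ onto $H_0$. In particular $H_0$ is nonempty.

By the same proposition and \eqref{k}, any two distinct solutions in $H_0\cup\{v,w\}$ have a difference with constant zero number $2k$. All its zeros are therefore simple. Hence the evaluation
\begin{equation}\label{Pi}
\Pi u:=(u,u_x)|_{x=0}\in\R^2
\end{equation}
is injective on $H_0\cup\{v,w\}$.

\begin{lem}\label{lem:core}
We have $i(v)\ge2k\ge i(w)$. If one of these inequalities is an equality, then $M_0$ consists of at most two points, and of one point if $k=0$. Otherwise $M_0$ is a $C^1$ submanifold of $M$, and each of its components is an open interval.
\end{lem}

\begin{proof}
Let $u\in H_0$. The differences $u-v$ and $u-w$ have zero number $2k$ and decay in backward and forward time, respectively. By lemma~\ref{lem:rate}(ii) and hyperbolicity, the band $k$ contains a positive number at $v$, and a negative number at $w$. With \eqref{spec}, this proves the inequalities.

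Suppose $i(v)=2k$ or $k=0$. Then $F_k(v)$ meets the unstable eigenspace of $v$ in a line. Let $\ell$ be a bounded linear functional which does not vanish on that line. We claim that $\ell$ is injective on $H_0\cup\{v\}$ near $v$. Otherwise there are pairs $u_n\ne u_n'$ in that set which tend to $v$, with $\ell(u_n-u_n')=0$. By lemma~\ref{lem:rate}(i), their normalized differences accumulate in $F_k(v)$. The limits are also tangent to $W^u(v)$, as limits of secants of a $C^1$ manifold. This contradicts the choice of $\ell$.

Now $\ell(\,\cdot-v)$ maps the tail of each orbit in $H_0$ onto a one-sided neighborhood of $0$. Hence there are at most two orbits. For $k=0$ we may take $\ell$ to be evaluation at $x=0$. Since $u-v$ has the sign of $w-v$, only one side occurs. The case $i(w)=2k>0$ is analogous, with the local stable manifold of $w$.

It remains to consider $i(v)>2k>i(w)$. Choose $\mu_k(v)>0>\mu_{k-1}(w)$. By proposition~\ref{prop:rel}, $H_0$ is the intersection of the fast unstable manifold of $v$ with the fast stable manifold of $w$, for these two rates. These are $C^1$ manifolds of dimension $2k+1$ and codimension $2k-1$, respectively. Their tangent vectors generate solutions of the linearized equation with the same decay rates; see \cite{He81,BrFi86,CCH92}. By lemma~\ref{lem:rate}(ii), a nonzero common tangent vector generates a solution with constant zero number $2k$. Hence $\Pi$ is injective on the common tangent space, which therefore has dimension at most two. This proves that the intersection is transverse. Thus $H_0$ is a surface, and $M_0$ is a curve.

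Suppose a component of $M_0$ is a circle. Its orbits, together with $v$ and $w$, then form a 2-sphere. By \eqref{Pi} this sphere would embed into the plane, which is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:open}.}]
For $s\in\R$ and $u\in H$ we define
\begin{equation}\label{Psi}
\Psi_su:=[\varphi_{-s}u,u]_k,\qquad\Psi_s'u:=[u,\varphi_su]_{k-1},
\end{equation}
with $\Psi_s':=\mathrm{id}$ for $k=0$. The solution $\Psi_s\Psi_{\sigma}u$ is $\sim_k^-$-equivalent to $\varphi_{-s-\sigma}u$, and $\sim_k^+$-equivalent to $u$. It therefore equals $\Psi_{s+\sigma}u$. Thus $\Psi$, and likewise $\Psi'$, is a continuous flow on $H$ which commutes with $\varphi$. Both descend to flows on $M$. By the continuity statement of lemma~\ref{lem:splice},
\begin{equation}\label{lim}
\Psi_s\to R\qquad\text{and}\qquad\Psi_s'\to R'\qquad\text{for }s\to+\infty,
\end{equation}
uniformly on compact sets. In particular, the retraction $R'R\colon M\to M_0$ maps each component of $M$ into itself. Hence the components of $M$ correspond bijectively to those of $M_0$.

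Let $Q$ be a compact subset of a component of $M$. By lemma~\ref{lem:core}, $R'R(Q)$ is a point or is contained in a compact $C^1$ arc. It therefore has an open neighborhood $U\cong\R^m$ in $M$. By \eqref{lim} we can choose first $s$, and then $\sigma$, so large that $\Psi'_{\sigma}\Psi_s(Q)\subset U$. Since $\Psi'_{\sigma}\Psi_s$ is a homeomorphism, $Q$ itself lies in an open $m$-cell.

Each component of $M$ is therefore an increasing union of open $m$-cells. By Brown \cite{Br61}, any such union is homeomorphic to $\R^m$. The remaining claims follow from lemma~\ref{lem:core}, because $i(v)>2k>i(w)$ implies $m\ge1$.
\end{proof}

\section{Balls of broken orbits}\label{sec4}

We now add the properly broken orbits and prove theorem~\ref{thm:balls}. We then show that the paired connection graph provides generators and relations for the heteroclinic category.

The following lemma does not involve zero numbers. It is well known in finite dimensions; see for example \cite{We12}. The appendix contains a proof in our setting.

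\begin{lem}\label{lem:glue}
The compact space $\Mb(v,w)$ is a topological $m$-manifold with boundary. Its interior is $M(v,w)$.
\end{lem}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:balls}.}]
By lemma~\ref{lem:glue}, $\Mb(v,w)$ has finitely many components $N$. By theorem~\ref{thm:open}, each has interior $\R^m$, and there are at most two if $m=0$. For $m\le1$ this proves the claim.

Let $m\ge2$. The boundary $\partial N$ has a collar in $N$, by \cite{Br62}. Open collars $\partial N\times(0,\varepsilon)$ form a basis of neighborhoods of infinity in $\R^m$. So do the exteriors of round balls. Within each of these two families, all inclusions are homotopy equivalences. Interlacing the families shows that $\partial N$ is homotopy equivalent to $S^{m-1}$.

Any closed topological manifold with the homotopy type of a sphere is a sphere. This is classical up to dimension two, and is due to Perelman, Freedman, and Newman in dimensions three, four, and above; see \cite{MoTi07,Fr82,Ne66}. Removing a thin collar, we obtain a copy of $N$ in $\R^m$ which is bounded by a bicollared $(m-1)$-sphere. By the generalized Schoenflies theorem \cite{Br60}, such a region is a closed ball.
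\end{proof}

We write $N_\kappa$ for the ball which represents a nonidentity morphism $\kappa$. Its boundary is the union of the closed \emph{faces}
\begin{equation}\label{faces}
N_{\kappa_1}\times N_{\kappa_2}\subset\partial N_\kappa,\qquad\kappa=\kappa_1\kappa_2,
\end{equation}
embedded by concatenation. Here $\kappa_1$ and $\kappa_2$ are not identities.

\begin{prop}\label{prop:pres}
Each nonidentity morphism of $\K_f$ is the product of a directed path in $\mathcal{G}_f$. Two paths have the same product if, and only if, they are related by successive exchanges of subpaths of length two with their partners.
\end{prop}

\begin{proof}
Directed paths are the broken orbits which pass through all intermediate Morse indices. Balls of positive dimension have nonempty boundary. By induction on the dimension, each $N_\kappa$ therefore contains a path.

Exchanges preserve the product. For the converse we use induction on the length $n$ of the paths. For $n\le2$ the claim holds by definition. For $n\ge3$, the sphere $\partial N_\kappa$ is connected. All paths in one face \eqref{faces} are related, by the induction hypothesis. Suppose two faces share a broken orbit. Replace each of its unbroken pieces by a path from the same ball. This produces a path which belongs to both faces. Since finitely many closed faces cover the connected sphere, all paths in $N_\kappa$ are related.
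\end{proof}

In particular, the cascading principle of the Neumann case holds on the circle: every connection $v\leadsto w$ factors into connections between adjacent Morse indices.

\section{Normal form and classification}\label{sec5}

In this section we prove theorems~\ref{thm:nf} and \ref{thm:class}, and corollary~\ref{cor:cw}. Lemma~\ref{lem:cube} shows that the broken orbits of the model flow form cones over the properly broken ones. We then match them with the balls $N_\kappa$, by induction on the dimension.

The vertices of a chain \eqref{chain} are distinct, so that each closed simplex is embedded in $|\K_f|$. Abbreviate $i_j:=i(v_j)$. The function $E:=\sum_j i_j\theta_j$ is continuous on $|\K_f|$, and \eqref{model} reads
\begin{equation}\label{ode}
\dot\theta_j=\theta_j\,(E-i_j).
\end{equation}
Hence $E$ decreases strictly, except at the vertices, and satisfies \eqref{E}. Orbits in the open simplex \eqref{chain} run from $v_0$ to $v_r$. As in section~\ref{sec2}, we parametrize broken model orbits by $E$, and they form compact spaces.

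Each broken model orbit has a unique minimal carrier simplex, obtained by concatenating the chains of its pieces. Let $N_\kappa^*$ denote the space of those whose carrier chain has product $\kappa$.

\begin{lem}\label{lem:cube}
The space $N_\kappa^*$ is the cone over its subspace of properly broken orbits.
\end{lem}

\begin{proof}
Consider the broken orbits $\gamma$ from $v_0$ to $v_r$ in a closed simplex \eqref{chain}. For $0<j<r$ define the continuous functions
\begin{equation}\label{s}
s_j(\gamma):=\theta_j(\gamma(i_j))\in[0,1].
\end{equation}
Note that $s_j=0$ if, and only if, $v_j$ is absent from the carrier of $\gamma$. Also $s_j=1$ if, and only if, $\gamma$ is broken at $v_j$. We claim that $s=(s_j)$ is a homeomorphism onto the cube $[0,1]^{r-1}$.

An orbit in the open simplex has $\theta_j$ proportional to $\exp(x_j-i_jt)$. After a time shift we may normalize $x_0=x_r=0$. The remaining $x_j\in\R$ parametrize these orbits. By \eqref{ode}, $s_j$ is the maximum of $\theta_j$ along the orbit. Hence
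\[
1/s_j=\min_t\sum_l\exp\big(x_l-x_j-(i_l-i_j)t\big).
\]
Let $x\ne x'$. Without loss of generality, the maximum of $x_j-x_j'$ is positive. Consider an index $j$ where it is attained. Then $x_l-x_j\le x_l'-x_j'$ for all $l$, strictly for $l=0$. Therefore $s_j(x)>s_j(x')$, and $s$ is injective on the orbits of the open simplex. Its image is open in $(0,1)^{r-1}$, by invariance of domain. It is relatively closed, by compactness of the space of broken orbits. Hence it is the whole open cube.

Applied to the unbroken pieces of $\gamma$, this shows that $s$ is a bijection onto the closed cube. By compactness, the claim follows.

Thus $N_\kappa^*$ is a finite union of cubes, one for each chain with product $\kappa$. The face $s_j=0$ is identified with the cube of the chain without $v_j$. Multiplication of $s$ by a factor in $[0,1]$ respects these identifications. The properly broken orbits are given by $\max_js_j=1$. This defines the cone structure, with the edge $\kappa$ as its apex.
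\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:nf}.}]
We construct homeomorphisms $h\colon N_\kappa^*\to N_\kappa$ which map unbroken orbits onto unbroken orbits and respect concatenation:
\begin{equation}\label{mult}
h(\gamma_1\gamma_2)=h(\gamma_1)\,h(\gamma_2).
\end{equation}
We use induction on $m=\dim N_\kappa$. For $m=0$ both spaces are points.

Let $m>0$. On the properly broken orbits, define $h$ piece by piece. By \eqref{mult} in lower dimensions, this maps each face $N^*_{\kappa_1}\times N^*_{\kappa_2}$ homeomorphically onto the face \eqref{faces}. We obtain a continuous bijection onto $\partial N_\kappa$, and hence a homeomorphism. By theorem~\ref{thm:balls} and lemma~\ref{lem:cube}, both $N_\kappa$ and $N_\kappa^*$ are cones over their properly broken orbits. Radial extension completes the induction.

Now put $\Phi(v):=v$ on the vertices, and
\begin{equation}\label{Phi}
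\Phi(\gamma(e)):=h(\gamma)(e)
\end{equation}
for unbroken model orbits $\gamma$ and levels $e$ of $E$. This is a bijection from $|\K_f|$ onto $\A_f$. It maps orbits to orbits and preserves $E$, hence also the direction of time. By \eqref{mult}, identity \eqref{Phi} holds for all broken orbits.

Consider the disjoint union of the vertices and of the compact spaces $N_\kappa^*\times[i(w),i(v)]$, for all nonidentity $\kappa\colon v\to w$. Evaluation $(\gamma,e)\mapsto\gamma(e)$ maps this union continuously onto $|\K_f|$, and is therefore a quotient map. Its composition with $\Phi$ is continuous, by \eqref{Phi}. Hence $\Phi$ is continuous. By compactness it is a homeomorphism.
\end{proof}

\begin{proof}[\textbf{Proof of theorem~\ref{thm:class}.}]
An orbit equivalence induces homeomorphisms of the spaces $\Mb(v,w)$ which respect concatenation. Thus (i) implies (ii).

Each equilibrium of positive Morse index has an outgoing orbit. By proposition~\ref{prop:pres}, $i(v)$ is therefore the maximal length of a chain \eqref{chain} starting at $v$. Hence an isomorphism of categories preserves Morse indices, and conjugates the model flows \eqref{model}. By theorem~\ref{thm:nf}, (ii) implies (i).

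The arrows of $\mathcal{G}_f$ are the nonidentity morphisms which do not factor. Partners are the distinct paths of length two with the same product. Thus (ii) implies (iii). The converse is proposition~\ref{prop:pres}.
\end{proof}

\begin{proof}[\textbf{Proof of corollary~\ref{cor:cw}.}]
Let $i(v)>0$. In the model, $W^u(v)$ is the union of the open simplices \eqref{chain} with $v_0=v$. Let $\Sigma_v$ be its compact subset $\theta_0=1/2$. It consists of one simplex for each such chain of positive length. By \eqref{ode}, each nonstationary orbit of $W^u(v)$ crosses $\Sigma_v$ exactly once. By theorem~\ref{thm:nf}, $\Sigma_v$ is therefore homeomorphic to the orbit space of the punctured PDE unstable manifold, which is a sphere of dimension $i(v)-1$.

The straight segments from $v$ through $\Sigma_v$ define a map from the cone over $\Sigma_v$ onto the closure of $W^u(v)$. It is a homeomorphism from the open cone onto $W^u(v)$. It maps the base into cells of lower dimension, by omitting the first morphism of each chain. This is the required characteristic map. It is injective if, and only if, the omitted morphism $v\to v_1$ is always determined by $v_1$.
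\end{proof}

\section{Design of three-dimensional attractors}\label{sec6}

It remains to prove theorem~\ref{thm:design}. As in \cite{SaFi92}, we place a planar flow in the first Fourier modes. We also have to control the rest of the attractor. For $q\in\R^2$ we abbreviate $u_q:=q_1\cos x+q_2\sin x$.

\begin{proof}[\textbf{Proof of theorem~\ref{thm:design}.}]
Choose a Morse-Smale gradient flow on a closed disk which points inward at the boundary, and whose unstable manifolds are the cells of $\mathcal{D}_\Gamma$. By uniformization, we may assume that the disk is $|q|\le1$ and the metric is Euclidean, up to a conformal factor which only rescales time. By structural stability, we may take the flow to be $\dot q=-\nabla W(q)$ with a polynomial $W$. Fix a small $\delta>0$ such that $q\cdot\nabla W>0$ for $1-\delta\le|q|\le1+\delta$.

The functions $\cos^jx\,\sin^{n-j}x$, $0\le j\le n$, are linearly independent. Hence there is a polynomial $G(x,u)$ in $u$, with smooth periodic coefficients, such that
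\begin{equation}\label{ridge}
W(q)=-\frac1\pi\int_{S^1}G(x,u_q)\,dx .
\end{equation}
We cut off $G$ for $|u|\ge2$. Let $f_0$ be smooth and odd, with $f_0(u)=u$ for $|u|\le1$ and $f_0(u)<u$ for $u>1$. Assume that $f_0$ has a single positive zero $\bar u$, with $f_0'(\bar u)<0$. We consider
\begin{equation}\label{fe}
f(x,u):=f_0(u)+\varepsilon G_u(x,u)
\end{equation}
for small $\varepsilon>0$. The usual energy is a Lyapunov function.

For $\varepsilon=0$, the equilibria are the two sinks $\pm\bar u$ and the disk $D=\{u_q\mid|q|\le1\}$. Indeed, oscillations of $v_{xx}+f_0(v)=0$ with amplitude above $1$ have period above $2\pi$, by Sturm comparison. The energy vanishes on $D$ and is negative at $\pm\bar u$. For small $\varepsilon$ the two sinks persist, and all other equilibria are close to $D$.

Let $\mathcal{B}\subset\A$ consist of the solutions which do not converge to one of the two sinks. For $\varepsilon\to0$, the energy on $\mathcal{B}$ tends to zero uniformly. Any limit of solutions in $\mathcal{B}$ therefore has constant energy zero, and lies in $D$. Thus $\mathcal{B}$ is close to $D$.

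For $u\in\mathcal{B}$, let $u_q$ denote the first Fourier mode of $u$. Then
\[
\pi\,q\cdot\dot q=\int_{S^1}u_q\,(f_0(u)-u)\,dx+\varepsilon\int_{S^1}u_q\,G_u(x,u)\,dx .
\]
The first integrand vanishes unless $|u|>1$. In that case $u_q$ and $u$ have the same sign, and the integrand is negative. The second integral is close to $-\pi q\cdot\nabla W$. Hence $|q|$ decreases at a uniform rate for $1-\delta\le|q|\le1+\delta$. Since the solutions in $\mathcal{B}$ stay close to $D$ for all negative times, this implies $|q|<1-\delta$. Consequently $|u|<1$, and $\mathcal{B}$ consists of bounded entire solutions of
\[
u_t=u_{xx}+u+\varepsilon G_u(x,u).
\]
All such solutions lie on the global center manifold of this equation, a graph of size $O(\varepsilon)$ over the first modes \cite{He81}. By \eqref{ridge}, the reduced flow is $\dot q=\varepsilon(-\nabla W(q)+O(\varepsilon))$, in the $C^1$ sense. Conversely, its entire solutions in $|q|<1-\delta$ satisfy $|u|<1$ and belong to $\mathcal{B}$. By structural stability, the flow on $\mathcal{B}$ is therefore orbit-equivalent to the planar flow on $\mathcal{D}_\Gamma$.

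The unstable constant mode raises all planar Morse indices by one. Hence $f$ is gradient-like Morse-Smale. The two fastest unstable orbits of any equilibrium in $\mathcal{B}$ are monotone in time. By theorem~\ref{thm:open} with $k=0$, they converge to sinks, one above and one below. By the same theorem, there is exactly one morphism to each of the two sinks. The nerve $|\K_f|$ is therefore the suspension of the barycentric subdivision of $\mathcal{D}_\Gamma$. Theorem~\ref{thm:nf} proves the first claim.

For the second claim, let $\Gamma$ consist of a loop at a vertex $w$, and of three paths of lengths $1,2,3$ which start at $w$ and lie inside the loop. Let $v$ denote the source in the bounded face. The connection graph, with multiplicities, does not depend on the order of the three paths around $w$. The arcs in $\Mb(v,w)$, however, are the four corners of the face at $w$. The pairing therefore detects which path is the middle one, not adjacent to the loop. The three choices give nonisomorphic paired graphs. By theorem~\ref{thm:class}, the attractors are not orbit-equivalent.
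\end{proof}

\section{Appendix: Gluing}\label{sec7}

In this appendix we prove lemma~\ref{lem:glue} by the usual Shilnikov method; compare \cite{De89}.

Near a hyperbolic equilibrium $y$, write $u=y+\eta$ and $\eta_t=L\eta+\mathcal{N}(\eta)$. Let $P^s,P^u$ be the stable and unstable spectral projections. Fix a small ball $U$ around $y$. For $T\ge1$ and sufficiently small $a=P^sa$, $b=P^ub$, consider
\[
\eta(t)=e^{tL}a+e^{(t-T)L}b+\int_0^te^{(t-s)L}P^s\mathcal{N}(\eta)\,ds-\int_t^Te^{(t-s)L}P^u\mathcal{N}(\eta)\,ds .
\]
The right-hand side is a contraction, uniformly in $T$. Hence there is a unique solution $u$ in $U$, for $0\le t\le T$, with $P^s\eta(0)=a$ and $P^u\eta(T)=b$. Its end points
\[
u^{\mathrm{in}}(a,b,T):=u(0),\qquad u^{\mathrm{out}}(a,b,T):=u(T)
\]
are $C^1$ in $(a,b)$, and depend continuously on $T$ in that sense. The contraction estimate also holds with weights $e^{\pm\mu t}$, for small $\mu>0$. This shows that both maps extend continuously to $T=\infty$, together with their derivatives in $(a,b)$. There, $u^{\mathrm{in}}$ depends only on $a$ and parametrizes the local stable manifold. Likewise $u^{\mathrm{out}}$ depends only on $b$ and parametrizes the local unstable manifold.

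\begin{proof}[\textbf{Proof of lemma~\ref{lem:glue}.}]
Let $\gamma$ consist of the orbits $\gamma_j\colon y_{j-1}\leadsto y_j$, for $1\le j\le r$. On $\gamma_j$ choose one point in the local unstable manifold of $y_{j-1}$, and a later point in the local stable manifold of $y_j$. Through each of these points, fix a hyperplane transverse to $\gamma_j$. Use the above maps at each $y_j$, with parameters $T_1,\dots,T_{r-1}$ near $\infty$ and with $T_0=T_r=\infty$. We consider the equations
\begin{equation}\label{match}
\varphi_{\tau_j}\big(u^{\mathrm{out}}_{j-1}\big)=u^{\mathrm{in}}_j,\qquad1\le j\le r,
\end{equation}
together with the conditions that $u^{\mathrm{out}}_{j-1}$ and $u^{\mathrm{in}}_j$ lie in the chosen hyperplanes. The unknowns are $b_{j-1}$, $\tau_j$, and $a_j$, for $1\le j\le r$.

Any broken orbit near $\gamma$ crosses each hyperplane once near the chosen point, and can only be broken at the $y_j$. It thus defines a solution of this system, continuously and injectively. Here $T_j=\infty$ indicates a break at $y_j$. Conversely, each solution near the one given by $\gamma$ defines a broken orbit. That orbit is close to $\gamma$, by compactness of $\Mb(v,w)$. Hence the local solution set is homeomorphic to a neighborhood of $\gamma$.

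If all $T_j=\infty$, the system decouples into $r$ intersection problems for $W^u(y_{j-1})$ and $W^s(y_j)$. By transversality, the linearization of the $j$-th equation \eqref{match} is onto. The two hyperplane conditions can be adjusted independently, by sliding the two points along $\gamma_j$. Hence the linearized system is onto, with a kernel of dimension
\[
\sum_{j=1}^r\big(i(y_{j-1})-i(y_j)-1\big)=m-r+1 .
\]
The implicit function theorem, with the continuous parameters $1/T_j$, identifies a neighborhood of $\gamma$ with $\R^{m-r+1}\times[0,\varepsilon)^{r-1}$. This is a chart of a topological $m$-manifold with boundary. The boundary points are those with some $1/T_j=0$, that is, the properly broken orbits.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{An88} S.~Angenent. The zero set of a solution of a parabolic equation. \emph{J. Reine Angew. Math.} 390 (1988), 79--96.

\bibitem{AnFi88} S.~Angenent and B.~Fiedler. The dynamics of rotating waves in scalar reaction diffusion equations. \emph{Trans. Amer. Math. Soc.} 307 (1988), 545--568.

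\bibitem{BiSt92} L.~Billera and B.~Sturmfels. Fiber polytopes. \emph{Ann. Math.} 135 (1992), 527--549.

\bibitem{BoVo73} J.M.~Boardman and R.M.~Vogt. \emph{Homotopy Invariant Algebraic Structures on Topological Spaces.} Lect. Notes Math. 347, Springer, 1973.

\bibitem{Br60} M.~Brown. A proof of the generalized Schoenflies theorem. \emph{Bull. Amer. Math. Soc.} 66 (1960), 74--76.

\bibitem{Br61} M.~Brown. The monotone union of open $n$-cells is an open $n$-cell. \emph{Proc. Amer. Math. Soc.} 12 (1961), 812--814.

\bibitem{Br62} M.~Brown. Locally flat imbeddings of topological manifolds. \emph{Ann. Math.} 75 (1962), 331--341.

\bibitem{BrFi86} P.~Brunovsk\'y and B.~Fiedler. Numbers of zeros on invariant manifolds in reaction-diffusion equations. \emph{Nonlinear Anal.} 10 (1986), 179--193.

\bibitem{BrPo97} P.~Brunovsk\'y and P.~Pol\'a\v{c}ik. The Morse-Smale structure of a generic reaction-diffusion equation in higher space dimension. \emph{J. Differential Equations} 135 (1997), 129--181.

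\bibitem{CCH92} M.~Chen, X.-Y.~Chen, and J.K.~Hale. Structural stability for time-periodic one-dimensional parabolic equations. \emph{J. Differential Equations} 96 (1992), 355--418.

\bibitem{CJS95} R.L.~Cohen, J.D.S.~Jones, and G.B.~Segal. Morse theory and classifying spaces. Preprint, 1995.

\bibitem{Co78} C.~Conley. \emph{Isolated Invariant Sets and the Morse Index.} CBMS 38, Amer. Math. Soc., 1978.

\bibitem{CzRo08} R.~Czaja and C.~Rocha. Transversality in scalar reaction-diffusion equations on a circle. \emph{J. Differential Equations} 245 (2008), 692--721.

\bibitem{De89} B.~Deng. The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation. \emph{J. Differential Equations} 79 (1989), 189--231.

\bibitem{FiMP89} B.~Fiedler and J.~Mallet-Paret. A Poincar\'e-Bendixson theorem for scalar reaction diffusion equations. \emph{Arch. Rational Mech. Anal.} 107 (1989), 325--345.

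\bibitem{FiRo96} B.~Fiedler and C.~Rocha. Heteroclinic orbits of semilinear parabolic equations. \emph{J. Differential Equations} 125 (1996), 239--281.

\bibitem{FiRo00} B.~Fiedler and C.~Rocha. Orbit equivalence of global attractors of semilinear parabolic differential equations. \emph{Trans. Amer. Math. Soc.} 352 (2000), 257--284.

\bibitem{FiRo15} B.~Fiedler and C.~Rocha. Schoenflies spheres as boundaries of bounded unstable manifolds in gradient Sturm systems. \emph{J. Dynam. Differential Equations} 27 (2015), 597--626.

\bibitem{FiRo1} B.~Fiedler and C.~Rocha. Sturm 3-ball global attractors 1: Thom-Smale complexes and meanders. arXiv:1611.02003.

\bibitem{FiRo2} B.~Fiedler and C.~Rocha. Sturm 3-ball global attractors 2: Design of Thom-Smale complexes. arXiv:1704.00344.

\bibitem{FiRo3} B.~Fiedler and C.~Rocha. Sturm 3-ball global attractors 3: Examples of Thom-Smale complexes. arXiv:1708.00690.

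\bibitem{FiRo20} B.~Fiedler and C.~Rocha. Boundary orders and geometry of the signed Thom-Smale complex for Sturm global attractors. arXiv:1811.04206.

\bibitem{FRW04} B.~Fiedler, C.~Rocha, and M.~Wolfrum. Heteroclinic orbits between rotating waves of semilinear parabolic equations on the circle. \emph{J. Differential Equations} 201 (2004), 99--138.

\bibitem{Fr82} M.~Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.} 17 (1982), 357--453.

\bibitem{FuRo91} G.~Fusco and C.~Rocha. A permutation related to the dynamics of a scalar parabolic PDE. \emph{J. Differential Equations} 91 (1991), 111--137.

\bibitem{He81} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations.} Lect. Notes Math. 840, Springer, 1981.

\bibitem{JoRa10} R.~Joly and G.~Raugel. Generic Morse-Smale property for the parabolic equation on the circle. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 1397--1440.

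\bibitem{LSU68} O.A.~Ladyzhenskaya, V.A.~Solonnikov, and N.N.~Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type.} Amer. Math. Soc., 1968.

\bibitem{LC13} P.~Le Calvez. A finite dimensional approach to Bramham's approximation theorem. arXiv:1307.5278.

\bibitem{McMi96} C.~McCord and K.~Mischaikow. On the global dynamics of attractors for scalar delay equations. \emph{J. Amer. Math. Soc.} 9 (1996), 1095--1133.

\bibitem{MoTi07} J.~Morgan and G.~Tian. \emph{Ricci Flow and the Poincar\'e Conjecture.} Amer. Math. Soc., 2007.

\bibitem{Ne66} M.H.A.~Newman. The engulfing theorem for topological manifolds. \emph{Ann. Math.} 84 (1966), 555--571.

\bibitem{OsSh98} A.A.~Oshemkov and V.V.~Sharko. Classification of Morse-Smale flows on two-dimensional manifolds. \emph{Sb. Math.} 189 (1998), 1205--1250.

\bibitem{Pe73} M.M.~Peixoto. On the classification of flows on 2-manifolds. In \emph{Dynamical Systems}, Academic Press, 1973, 389--419.

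\bibitem{RFL25} C.~Rocha, B.~Fiedler, and A.~L\'opez-Nieto. Classifications of global attractors for $\mathbb{S}^1$-equivariant parabolic equations: a survey. arXiv:2507.10051.

\bibitem{SaFi92} B.~Sandstede and B.~Fiedler. Dynamics of periodically forced parabolic equations on the circle. \emph{Ergodic Theory Dynam. Systems} 12 (1992), 559--571.

\bibitem{We12} K.~Wehrheim. Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing. \emph{Geom. Topol. Monogr.} 18 (2012), 369--450.

\bibitem{Wo02} M.~Wolfrum. Geometry of heteroclinic cascades in scalar parabolic differential equations. \emph{J. Dynam. Differential Equations} 14 (2002), 207--241.

\end{thebibliography}

\end{document}
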